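# Pad and Rotate: A Short Completeness Proof for Graphical Quadratic Algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian distributions and nonnegative quadratic functions can both be built from sums of squares, and in neither case is the construction unique. Stein, Zanasi, Piedeleu and Samuelson showed that this redundancy is captured by a calculus of string diagrams, Graphical Quadratic Algebra (GQA). We give a short proof of their theorem that GQA presents the category of quadratic relations. It rests on one geometric fact: two least-squares problems with the same value function differ by a rotation, once both are padded with free variables and zero variables. These three operations are the three quadratic axioms of GQA. The presentation of Gaussian maps by the causal fragment follows from the same lemmas.

## 1 Introduction

A Gaussian distribution may be specified by its mean and covariance, or by a recipe $Lz+b$ that produces it from standard noise $z$. Similarly, a nonnegative quadratic function may be specified by its coefficients, or as the value function

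$$x\mapsto \inf\{\tfrac12\|z\|^2 : (z,x)\in R\}$$

of a least-squares problem with affine constraints $R$. In both settings, many recipes give the same result. For Gaussians the ambiguity is well understood: after adding zero columns, two matrices $L$ give the same covariance exactly when they differ by a rotation of the noise.

In this paper we prove the corresponding fact for least-squares problems. From it we deduce the main theorem of Stein, Zanasi, Piedeleu and Samuelson [12], that *Graphical Quadratic Algebra* presents the category $\mathbf{QuadRel}$ of quadratic relations.

Their calculus $\mathbf{GQA}$ is obtained from Graphical Affine Algebra [1] by adding a generator $N:0\to1$ and the equations of Fig. 1. Its *causal* fragment $\overrightarrow{\mathbf{GQA}}$ is obtained from the calculus of affine maps by adding $N$, (D) and (RI). We write diagrams as terms, using $;$ and $\oplus$ for sequential and parallel composition.

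$$\boxed{\;N;\mathsf{del}\overset{\text{D}}{=}\mathrm{id}_0\qquad N;\mathsf{test}\overset{\text{Z}}{=}\mathrm{id}_0\qquad (N\oplus N);\mathsf{rot}_\varphi\overset{\text{RI}}{=}N\oplus N\;}$$

**Fig. 1.** The quadratic axioms. Here $\mathsf{del}:1\to0$ accepts any input, $\mathsf{test}:1\to0$ accepts only $0$, and $\mathsf{rot}_\varphi$ rotates the plane by $\varphi\in[0,2\pi)$.

The proof in [12] solves the problem that a diagram denotes. It eliminates occurrences of $\mathsf{test}$ by an induction with several cases, and arrives in an auxiliary calculus of extended Gaussians. It then normalises the result, normalises the remaining scalars separately, and recovers the normal form from the semantics by pseudoinverse computations.

Our approach is to compare two diagrams without solving either. First, we move all copies of $N$ to the left, which turns each diagram into a problem $R$. Second, we use (D) and (Z) to make the dimensions of the two problems agree. Third, we use (RI) to rotate one problem onto the other. None of the stages listed above is needed.

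**Example 1.** The inference task of [12, §5.3] has a prior $x=10z_1$ and an observation $x+5z_2=40$. Its constraints say that $z=(x/10,\,(40-x)/5)$. Now

$$\frac1{\sqrt5}\begin{pmatrix}1&-2\\2&1\end{pmatrix}\begin{pmatrix}x/10\\(40-x)/5\end{pmatrix}=\begin{pmatrix}(x-32)/\sqrt{20}\\8/\sqrt5\end{pmatrix}.$$

So one use of (RI) turns the constraints into $x=32+\sqrt{20}\,z_1$ and $z_2=8/\sqrt5$. These describe the posterior $\mathcal N(32,20)$ and the score $\frac12z_2^2=6.4$. The same rotation produces both, which is why scalars will need no separate treatment.

The general strategy has precedents. Moving a new generator to the boundary, and then appealing to uniqueness up to isometry, is the method of the discard construction in quantum theory [3,8]. For Gaussian maps without conditioning it is used by Stein and Staton [11], in [12], and in graded form by Sarkis and Zanasi [10]. Our Section 3 is a streamlined version of that known argument. The new step is Theorem 2, which makes the strategy work for the full relational calculus.

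**Synopsis.** Section 2 recalls the background. Section 3 treats Gaussian maps and sets up the lemmas common to both calculi. Section 4 proves the main theorem. Section 5 gives two applications and Section 6 concludes. Routine verifications are in the appendix. No result of [12] is assumed.

## 2 Background: Graphical Affine Algebra

A *prop* is a symmetric strict monoidal category whose objects are the natural numbers, with addition as monoidal product. A calculus *presents* a prop when its interpretation is an isomorphism of props. This amounts to three properties:

- *soundness*: the axioms hold;
- *definability*: every morphism is denoted by a diagram;
- *completeness*: diagrams with the same denotation are provably equal.

In the prop $\mathbf{AffVect}$, morphisms $m\to n$ are affine maps $\mathbb R^m\to\mathbb R^n$. In $\mathbf{AffRel}$ they are affine subspaces of $\mathbb R^m\times\mathbb R^n$, possibly empty, composed as relations. Both have direct sum as monoidal product. We identify a map with its graph.

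The calculus $\overrightarrow{\mathbf{GAA}}$ has generators for copying, deleting, adding, scaling, and the constants $0$ and $1$. The calculus $\mathbf{GAA}$ also has the converses of copying, deleting, adding and $0$. Their axioms are reproduced in [12, Fig. 1]. We use them only through the following result, which is also the starting point of [12].

**Proposition 1 (Bonchi, Piedeleu, Sobociński and Zanasi [1]).** *$\overrightarrow{\mathbf{GAA}}$ presents $\mathbf{AffVect}$, and $\mathbf{GAA}$ presents $\mathbf{AffRel}$.*

Thus every affine map names a well-defined morphism of $\overrightarrow{\mathbf{GQA}}$, and every affine relation names one of $\mathbf{GQA}$. This naming preserves $;$, $\oplus$, identities and symmetries.

We need two facts of linear algebra. The first is that every positive semidefinite matrix has the form $C^TC$. For the second, recall that a *Givens rotation* of $\mathbb R^k$ acts as some $\mathsf{rot}_\varphi$ on two coordinates and fixes the others. By a *rotation* we mean a product of Givens rotations. Rotations form a group of orthogonal matrices. The next lemma is classical (cf. [5,7]), and we prove it in the form required.

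**Lemma 1.** *Let $(a_i)_{i\in I}$ and $(b_i)_{i\in I}$ be families in $\mathbb R^k$ with $\langle a_i,a_j\rangle=\langle b_i,b_j\rangle$ for all $i,j$. If the $a_i$ do not span $\mathbb R^k$, there is a rotation $Q$ with $Qa_i=b_i$ for all $i$.*

*Proof.* We use induction on $k$. If all $a_i$ vanish, so do all $b_i$, and the identity works. Otherwise fix $j$ with $r=\|a_j\|=\|b_j\|>0$. The span of the $a_i$ is nonzero and proper, so $k\ge2$.

A Givens rotation can replace two coordinates $(s,t)$ of a given vector by $(\sqrt{s^2+t^2},0)$. Doing so $k-1$ times sends $a_j$ to $re_1$, and the same can be done for $b_j$. After rotating each family, we may therefore assume $a_j=b_j=re_1$.

Then $a_i$ and $b_i$ have the same first coordinate, $\langle a_i,a_j\rangle/r$. Deleting it leaves two families in $\mathbb R^{k-1}$ with equal inner products. The first does not span $\mathbb R^{k-1}$, because the span of the $a_i$ is proper and contains $e_1$. Induction gives a rotation $Q'$, and we take $Q=\mathrm{id}_1\oplus Q'$. ∎

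## 3 Presenting Gaussian Maps

### 3.1 Gaussian Maps

**Definition 1 ([4, §6]).** A morphism $m\to n$ of the prop $\mathbf{Gauss}$ is a triple $(A,b,\Sigma)$, where $A\in\mathbb R^{n\times m}$, $b\in\mathbb R^n$, and $\Sigma\in\mathbb R^{n\times n}$ is positive semidefinite. The monoidal product is componentwise direct sum, and

$$(A,b,\Sigma);(A',b',\Sigma')=(A'A,\;A'b+b',\;A'\Sigma A'^T+\Sigma').$$

We interpret the affine map $u\mapsto Au+b$ as $(A,b,0)$, and $N$ as the state with mean $0$ and variance $1$. This is sound (Appendix A), so it defines a prop morphism $\langle\cdot\rangle:\overrightarrow{\mathbf{GQA}}\to\mathbf{Gauss}$.

### 3.2 The Causal Calculus and Its Completeness

The following definition and two lemmas serve both calculi.

**Definition 2.** A *problem* of type $m\to n$ with $k$ *hidden variables* is an affine relation $R:k+m\to n$. We write its points as $(z,x)$, with $z\in\mathbb R^k$ and $x\in\mathbb R^{m+n}$. Its diagram is

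$$[R]:=(N^{\oplus k}\oplus\mathrm{id}_m);R\;:\;m\to n.$$

When working in $\overrightarrow{\mathbf{GQA}}$, we require $R$ to be an affine map.

**Lemma 2.** *In either calculus, a diagram with $k$ occurrences of $N$ equals $[R]$ for some problem $R$ with $k$ hidden variables.*

This just slides each $N$ to the left; see Appendix B. Next, we read each quadratic axiom as a *move* on problems:

| Move | Effect | $R$ becomes |
|---|---|---|
| D | add a free hidden variable | $\mathbb R\times R$ |
| Z | add a hidden variable fixed at zero | $\{0\}\times R$ |
| RI | apply a rotation $Q$ to the hidden variables | $Q\cdot R:=\{(Qz,x):(z,x)\in R\}$ |

**Lemma 3.** *The three moves preserve $[R]$ in $\mathbf{GQA}$. Moves D and RI take maps to maps, and preserve $[R]$ in $\overrightarrow{\mathbf{GQA}}$.*

*Proof.* The three resulting problems are $\mathsf{del}\oplus R$, $\mathsf{test}\oplus R$ and $(Q^{-1}\oplus\mathrm{id}_m);R$. The first and third are maps if $R$ is. We have

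$$[\mathsf{del}\oplus R]=(N;\mathsf{del})\oplus[R]=[R]$$

by (D), and similarly $[\mathsf{test}\oplus R]=[R]$ by (Z).

For the third move it suffices to show $N^{\oplus k};G=N^{\oplus k}$ for a Givens rotation $G$. Write $G=\pi;(\mathsf{rot}_\varphi\oplus\mathrm{id}_{k-2});\pi^{-1}$ with $\pi$ a permutation of wires. The state $N^{\oplus k}$ absorbs permutations by naturality of the symmetry, and it absorbs the middle factor by (RI). ∎

**Theorem 1.** *$\overrightarrow{\mathbf{GQA}}$ presents $\mathbf{Gauss}$.*

*Proof.* If $R$ is the map $(z,u)\mapsto Lz+Au+b$, then $\langle[R]\rangle=(A,b,LL^T)$. Definability follows, since every positive semidefinite matrix has the form $LL^T$.

For completeness, take two diagrams with the same denotation. By Lemma 2 they equal $[R]$ and $[R']$, where the two maps share $A$ and $b$ and satisfy $LL^T=L'L'^T$. Move D adds a zero column to $L$, so we may assume that $L$ and $L'$ both have $k$ columns, the first of which is zero.

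The rows of $L$ then do not span $\mathbb R^k$, and they have the same inner products as the rows of $L'$. Lemma 1 gives a rotation $Q$ with $L'=LQ^T=LQ^{-1}$. This says that $R'=Q\cdot R$, so $[R]=[R']$ by Lemma 3. ∎

## 4 Presenting Quadratic Relations

### 4.1 Quadratic Relations and Least-Squares Problems

A *weighted relation* $m\to n$ is a function $\mathbb R^m\times\mathbb R^n\to[0,\infty]$. Weighted relations form a prop $\mathbf{WRel}$, with

$$(F;G)(u,w)=\inf_y\,\{F(u,y)+G(y,w)\}$$

and with monoidal product given by adding weights. An affine relation determines a weighted relation, its *indicator*, which is $0$ on the relation and $\infty$ elsewhere. Identities and symmetries are the indicators of those in $\mathbf{AffRel}$.

**Definition 3 ([12], following [9]).** A *quadratic relation* is a weighted relation that agrees with a polynomial of degree at most $2$ on some affine subspace, possibly empty, and is $\infty$ outside it. We write $\mathbf{QuadRel}$ for the quadratic relations, with the operations of $\mathbf{WRel}$.

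We do not assume that quadratic relations are closed under these operations. This will follow from the proof of Theorem 3.

The *value function* of a problem $R$ is the weighted relation

$$\mathrm{val}_R(x)=\inf\{\tfrac12\|z\|^2:(z,x)\in R\},\qquad\text{where }\inf\emptyset=\infty.$$

Each of the three moves leaves it unchanged.

**Lemma 4.** *Let $R$ be a nonempty problem with $k$ hidden variables, and let $M$ be its projection to $\mathbb R^{m+n}$. There are a linear subspace $V\subseteq\mathbb R^k$ and an affine map $g:M\to V^\perp$ such that*

$$R=\{(g(x)+v,\;x):x\in M,\ v\in V\}.\tag{1}$$

*Moreover, $\mathrm{val}_R$ equals $\frac12\|g(x)\|^2$ on $M$ and $\infty$ elsewhere.*

*Proof.* The set $R$ is a translate of a linear subspace $R_0$. Put $V=\{v:(v,0)\in R_0\}$. For $x\in M$, the fibre $\{z:(z,x)\in R\}$ is a coset of $V$, so it meets $V^\perp$ in exactly one point $g(x)$. This gives (1).

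The map $g$ is affine because its graph is the affine subspace $R\cap(V^\perp\times\mathbb R^{m+n})$. The last claim follows from $\|g(x)+v\|^2=\|g(x)\|^2+\|v\|^2$. ∎

We call $V$ the *fibre direction* of $R$.

### 4.2 The Full Calculus

We interpret the generators of $\mathbf{GAA}$ as indicators, and $N$ as the function $z\mapsto\frac12z^2$. This is the interpretation of [12]. It is sound (Appendix A), so it defines a prop morphism $[\![\cdot]\!]:\mathbf{GQA}\to\mathbf{WRel}$. Unfolding the composite in Definition 2 gives

$$[\![\,[R]\,]\!]=\mathrm{val}_R.\tag{2}$$

### 4.3 Completeness of the Full Calculus

The central step is a statement about affine subspaces, in which no diagrams occur.

**Theorem 2.** *Let $R$ and $S$ be problems of the same type with $\mathrm{val}_R=\mathrm{val}_S$. After moves D and Z have been applied to them suitably, $Q\cdot R=S$ for some rotation $Q$.*

*Proof.* Let $f$ be the common value function. If $f$ is constantly $\infty$, both problems are empty. They become equal once we apply Z until they have the same number of hidden variables. Otherwise both are nonempty, and they have the same projection $M=\{x:f(x)<\infty\}$.

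*Pad.* Moves D and Z each add one hidden variable. Move D turns the fibre direction $V$ into $\mathbb R\times V$, whereas Z turns it into $\{0\}\times V$. So we can proceed as follows:

1. Apply D until the two fibre directions have the same dimension $d$.
2. Apply Z until the two problems have the same number of hidden variables.
3. Apply Z once more to each.

Write $R$ and $S$ for the padded problems, and $k$ for their number of hidden variables. Let $(V,g)$ and $(W,h)$ be their data from Lemma 4.

*Rotate.* Choose orthonormal bases $v_1,\dots,v_d$ of $V$ and $w_1,\dots,w_d$ of $W$. Consider the two families

$$v_1,\dots,v_d,\ (g(x))_{x\in M}\qquad\text{and}\qquad w_1,\dots,w_d,\ (h(x))_{x\in M}.$$

We claim that they have the same inner products. Certainly $\langle v_i,v_j\rangle=\langle w_i,w_j\rangle$ and $\langle v_i,g(x)\rangle=0=\langle w_i,h(x)\rangle$. Since $g$ is affine, $g(x)+g(y)=2g(\frac{x+y}2)$. Taking squared norms and using $f=\frac12\|g\|^2$ on $M$, we obtain

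$$\langle g(x),g(y)\rangle=4f\!\left(\tfrac{x+y}2\right)-f(x)-f(y).$$

The same formula holds for $h$, which proves the claim.

By step 3, every vector of the first family has first coordinate $0$, so that family does not span $\mathbb R^k$. Lemma 1 now gives a rotation $Q$ with $QV=W$ and $Qg(x)=h(x)$ for all $x\in M$. By (1), $Q\cdot R=S$. ∎

**Theorem 3.** *$\mathbf{QuadRel}$ is a prop, and $\mathbf{GQA}$ presents it.*

*Proof.* By Lemma 2 and (2), every diagram denotes a value function. This is a quadratic relation: it is constantly $\infty$ for an empty problem, and Lemma 4 covers the other case.

For definability, let $f$ be a quadratic relation. If $f$ is constantly $\infty$, it is the value function of an empty problem. Otherwise it is finite exactly on a nonempty affine subspace $M$. Choose an affine bijection $t:M\to\mathbb R^p$ and put $\hat x=(t(x),1)\in\mathbb R^{p+1}$. Then $f(x)=\frac12\hat x^TH\hat x$ on $M$, for some symmetric matrix $H$.

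The quadratic form of $H$ is nonnegative on vectors with last coordinate $1$. By scaling, it is nonnegative on vectors with nonzero last coordinate, and by continuity it is nonnegative everywhere. Hence $H=C^TC$ for some $C$, and $f$ is the value function of the problem $\{(C\hat x,x):x\in M\}$. By (2), $f$ is definable.

Thus $\mathbf{QuadRel}$ is exactly the image of the prop morphism $[\![\cdot]\!]$. In particular, it is a subprop of $\mathbf{WRel}$.

For completeness, let $c,c':m\to n$ satisfy $[\![c]\!]=[\![c']\!]$. Lemma 2 gives $c=[R]$ and $c'=[S]$, and (2) gives $\mathrm{val}_R=\mathrm{val}_S$. By Theorem 2, moves turn $R$ and $S$ into the same problem. By Lemma 3, $c=c'$ in $\mathbf{GQA}$. ∎

## 5 Applications

### 5.1 Linear Regression

Let $A$ be a matrix with $n\ge1$ rows, and let $P$ be the orthogonal projection onto its image. The regression loss $\frac12\|y-Ax\|^2$ is the value function of the problem $z=y-Ax$. In [12, §5.2] its diagram is split into two summands, by a derivation using the singular value decomposition.

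The moves give this directly. Apply Z $n$ times, so that $z=(0,\,y-Ax)$. The families $(0,r)$ and $(Pr,\,r-Pr)$, indexed by $r\in\mathbb R^n$, satisfy the hypotheses of Lemma 1. A rotation therefore turns the problem into

$$z=(Py-Ax,\;y-Py).$$

Its value is $\frac12\|Py-Ax\|^2+\frac12\|y-Py\|^2$, which for fixed $y$ is least exactly when $Ax=Py$.

### 5.2 Counting Uses of the Quadratic Axioms

The proof also bounds the amount of quadratic reasoning needed, independently of the size of the affine part of the diagrams.

**Proposition 2.** *Let $[\![c]\!]=[\![c']\!]$, and suppose $N$ occurs $s$ times in total in $c$ and $c'$. Then $c=c'$ has a derivation with at most $s+2$ uses of (D) and (Z), and at most $s(s+1)$ uses of (RI).*

*Proof.* Lemma 2 uses no quadratic axiom. It yields problems with $k$ and $l$ hidden variables, where $k+l=s$. If they are empty, $|k-l|$ uses of (Z) suffice.

Otherwise, say that the first has the fibre direction of smaller or equal dimension. Step 1 adds at most $l$ variables to it, so padding ends with $K\le s+1$ variables on each side. This takes $2K-s\le s+2$ moves. The proof of Lemma 1 then uses at most $2(K-1)+2(K-2)+\dots+2=K(K-1)$ Givens rotations, and each costs one use of (RI). ∎

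## 6 Conclusions

We have proved both presentation theorems of [12], for the same axioms and semantics, including infeasible problems and all scalars. Beyond the completeness of Graphical Affine Algebra, the proof needs only Pythagoras' theorem, matrix square roots, and the fact that inner products determine vectors up to rotation. It also gives each axiom a single role: (D) matches the dimensions of the fibres, (Z) matches the numbers of hidden variables, and (RI) aligns the results. Uniqueness after adding dummy variables is a familiar pattern elsewhere, for instance in Hörmander's equivalence of phase functions [6].

To our knowledge, the argument of [12] is the only earlier proof of Theorem 3. The alternative proof of Sarkis and Zanasi [10] concerns Theorem 1. Booth, Carette and Comfort [2] independently gave a closely related presentation of Gaussian relations, with semantics in Lagrangian relations, and also treated a quantum version. Their argument for the latter passes through graph-like forms and singular value decompositions. We leave open whether an analogue of Theorem 2 could replace those steps.

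## Appendix

### A Soundness

*Gaussian maps.* Sending $u\mapsto Au+b$ to $(A,b,0)$ is a prop morphism $\mathbf{AffVect}\to\mathbf{Gauss}$, so the affine axioms hold. Axiom (D) holds because $\mathbf{Gauss}$ has only one morphism $0\to0$. Both sides of (RI) have mean zero, and their covariances agree because $\mathsf{rot}_\varphi\,\mathsf{rot}_\varphi^T=I$.

*Weighted relations.* The prop laws for $\mathbf{WRel}$ hold because addition on $[0,\infty]$ is commutative and distributes over infima. On the values $\{0,\infty\}$, addition is conjunction and infimum is existential quantification. Taking indicators is therefore a prop morphism $\mathbf{AffRel}\to\mathbf{WRel}$, and the axioms of $\mathbf{GAA}$ hold. Axioms (D), (Z) and (RI) become, respectively,

$$\inf_z\tfrac12z^2=0,\qquad \inf_{z=0}\tfrac12z^2=0,\qquad \tfrac12\|\mathsf{rot}_\varphi^{-1}y\|^2=\tfrac12\|y\|^2.$$

### B Proof of Lemma 2

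We use induction on terms. The generator $N$ is $[\mathrm{id}_1]$, with one hidden variable. Every other generator, and every identity or symmetry, is a problem with no hidden variables.

Let $R:k+m\to n$ and $S:l+n\to p$. The interchange law gives

$$[R];[S]=(N^{\oplus(l+k)}\oplus\mathrm{id}_m);(\mathrm{id}_l\oplus R);S=[(\mathrm{id}_l\oplus R);S].$$

Now let $R:k+m\to n$ and $S:l+m'\to n'$. Naturality of the symmetry $\sigma$ gives $\mathrm{id}_m\oplus N^{\oplus l}=(N^{\oplus l}\oplus\mathrm{id}_m);\sigma_{l,m}$, and hence

$$[R]\oplus[S]=[(\mathrm{id}_k\oplus\sigma_{l,m}\oplus\mathrm{id}_{m'});(R\oplus S)].$$

In both cases the new problem has $k+l$ hidden variables, and it is a map if $R$ and $S$ are. ∎
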